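\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\Kset}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ER}{\exists\R}
\newcommand{\EC}{\exists\Cset}
\newcommand{\YES}{\mathsf{YES}}
\newcommand{\NO}{\mathsf{NO}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\minrank}{minrk}
\DeclareMathOperator{\linspan}{span}
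\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{{\bf The Complexity of Approximating Orthogonality Dimension and Minrank over the Reals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The orthogonality dimension of a graph over $\R$ is the least dimension in which its vertices can be mapped to nonzero vectors so that the endpoints of every edge are orthogonal. We prove that for some constant $\delta>0$, approximating this quantity on $n$-vertex graphs to within a factor of $n^\delta$ is complete for the existential theory of the reals. For the minrank parameter over $\R$ or $\Cset$, we prove that the same task is equivalent to deciding whether a system of polynomial equations has a complex solution. We also show that it is $\NP$-hard to approximate the minrank to within a factor of $n^\delta$ over every field of characteristic zero. Earlier work gave $\NP$-hardness for constant factors, by reductions from graph coloring that do not yield arbitrary constant factors for the real minrank. Our reductions are deterministic and do not use the PCP theorem. The proofs involve low-rank moment matrices and a structure theorem for low-dimensional representations of an explicit disjointness graph.
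\end{abstract}

\section{Introduction}

An orthogonal representation of a graph $G$ over $\R$ maps every vertex to a nonzero real vector in such a way that adjacent vertices are mapped to orthogonal vectors. The least dimension in which this can be done is called the orthogonality dimension of $G$ and is denoted by $\od_\R(G)$. Orthogonal representations were introduced by Lov\'asz~\cite{Lovasz79} in his work on the Shannon capacity. Haemers~\cite{Haemers81} considered a relaxation in which the Gram matrix of the vectors is replaced by an arbitrary matrix with the same prescribed zeros and a nonzero diagonal. The least rank of such a matrix over a field $\Kset$ is the minrank of the complement graph, ${\minrank}_\Kset(\overline{G})$. This parameter measures the optimal length of linear index codes~\cite{BBJK11}, and computing it is a special case of low-rank matrix completion.

The difficulty of computing the orthogonality dimension was pointed out by Lov\'asz, Saks, and Schrijver~\cite{LSS89}. Peeters~\cite{Peeters96} showed that for both quantities, it is $\NP$-hard to decide whether the value is at most $3$. Golovnev and Haviv~\cite{GH21} proved that $\od_\R$ is $\NP$-hard to approximate to within any factor below $3/2$. Chawin and Haviv~\cite{CH23} used line digraphs to obtain a gap of $k$ vs.~$2^{(1-o(1))k/2}$, and hence $\NP$-hardness for every constant factor, both for $\od_\R$ and for the two quantities over finite fields. The recent result of Fei, Minzer, and Wang~\cite{FMW26} on coloring $3$-colorable graphs improves the gap in these cases to $3$ vs.~any constant.

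All these results are derived from the hardness of graph coloring, and they leave three issues open. First, they concern constant factors. Chawin and Haviv~\cite{CH23} asked whether hardness persists for factors polynomial in the number of vertices $n$, in analogy with the $n^{1-\eps}$ hardness of the chromatic number~\cite{Zuckerman07}. Second, the large gaps do not extend to the minrank over $\R$. As observed in~\cite{CH23}, graphs $G$ with ${\minrank}_\R(\overline{G}) \leq 3$ have unbounded chromatic number, and the method of line digraphs breaks down. Third, $\NP$-hardness need not be the right answer. A real orthogonal representation is a solution to a system of polynomial equations, so the natural upper bound is the class $\ER$ of problems that reduce to the existential theory of the reals. Does the problem become a combinatorial one when many more dimensions are allowed, or does it keep the full difficulty of real algebra?

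\subsection{Our Contribution}

This paper determines the complexity of approximating the two quantities over the reals, for all factors up to a small power of the number of vertices. We begin with the orthogonality dimension.

\begin{theorem}\label{thm:IntroOD}
There exists a constant $\delta>0$ such that it is $\ER$-complete to decide, given a graph $G$ on $n$ vertices and an integer $k$, whether
\[ \od_\R(G) \leq k \mbox{~~~~or~~~~} \od_\R(G) > n^\delta \cdot k. \]
\end{theorem}
\noindent
Thus, an $n^\delta$-approximation is as hard to compute as the exact value. Unless $\ER=\NP$, even such a crude upper bound on the orthogonality dimension cannot in general be certified by a short, efficiently checkable proof.

For the minrank parameter the answer involves another class, denoted by $\EC$. It consists of the problems that reduce to Hilbert's Nullstellensatz, that is, to the solvability of polynomial equations over $\Cset$.

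\begin{theorem}\label{thm:IntroMR}
There exists a constant $\delta>0$ for which the following holds. For a field $\Kset$, consider the problem of deciding, given a graph $G$ on $n$ vertices and an integer $k$, whether
\[ {\minrank}_\Kset(G) \leq k \mbox{~~~~or~~~~} {\minrank}_\Kset(G) > n^\delta \cdot k. \]
\begin{enumerate}
\item For $\Kset=\R$ and for $\Kset = \Cset$, the problem is $\EC$-complete.
\item For every field $\Kset$ of characteristic zero, the problem is $\NP$-hard.
\end{enumerate}
\end{theorem}
\noindent
In particular, it is $\NP$-hard to approximate the least rank of a real completion of a partial $0/1$ matrix to within a polynomial factor, with no restriction on the size of the filled entries. The two theorems also point to a difference between the two parameters. Under the Generalized Riemann Hypothesis, $\EC$ lies in the polynomial hierarchy~\cite{Koiran96}, whereas no such bound is known for $\ER$.

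The proofs have two steps. In the first, we transform a system of polynomial equations into a quadratic system with a rank gap: a linear functional that annihilates the new equations and whose moment matrix has rank at most $c$ yields a solution of the original system. The new system has size polynomial in $c$. To achieve this, we pack all the unknowns into one polynomial by Horner's rule and use only monomials with a bounded number of distinct variables.

The second step, which is the main one, expresses the new system by a graph. The obstacle is that a graph can only prescribe zeros, and once there is room for extra dimensions, the usual gadgets force no linear relations between vectors. We take as vertices a family of small sets whose points are labeled by monomials, and we join disjoint sets by edges. We prove that in any representation of low dimension, the inner products on a large part of one of the pieces of the graph split exactly into contributions of the individual points (Theorem~\ref{thm:local}). Further edges, between sets that meet in at most three points, then impose the equations on these contributions.

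Our results have two limitations. The constant $\delta$ is very small, so we do not reach the factor $n^{1-\eps}$. In addition, the second step relies on Euclidean geometry and says nothing about fields of positive characteristic.

\subsection{Related Work}

The following works are the closest to ours.

\begin{itemize}
\item Many exact problems about ranks and vector configurations are $\ER$-complete; see the compendium~\cite{SCM24}. Stade~\cite{Stade26} recently proved a PCP theorem for $\ER$, and Dorfer et al.~\cite{DHKMV26} studied $\ER$-hard gap versions of geometric problems. The gaps there are in the fraction of satisfied constraints. Here, all the constraints must hold and the gap is in the dimension.
\item Hardt, Meka, Raghavendra, and Weitz~\cite{HMRW14} and Chawin and Haviv~\cite{CH25} proved hardness of approximation results for matrix completion when the completion is positive semi-definite or has bounded entries. Their results, unlike ours, tolerate errors in the entries.
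\item Guruswami, Ren, and Tang~\cite{GRT26} used moment matrices to obtain a rank gap of $1$ vs.~$c$ for linear spaces of matrices over finite fields. On Boolean systems with $m$ variables, their reductions take time $m^{O(c)}$ in general and $m^{O(\log c)}$ in characteristic two. Section~\ref{sec:pseudo} follows the same general plan. The extraction of solutions from low-rank moment matrices is classical; see, e.g.,~\cite{CF96}.
\item Section~\ref{sec:robust} uses the scaling method of Barthe~\cite{Barthe98} and Forster~\cite{Forster02}. Lemma~\ref{lemma:design} is a variant of the rank bound of Dvir, Garg, Oliveira, and Solymosi~\cite{DGOS16} for design matrices with block entries, which extends~\cite{BDWY11,DSW14}. We include a proof of the form we need.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:prelim} contains definitions and tools from linear algebra. The two steps described above are carried out in Sections~\ref{sec:pseudo} and~\ref{sec:graphs}. They are combined in Section~\ref{sec:hard}, where Theorems~\ref{thm:IntroOD} and~\ref{thm:IntroMR} are derived.

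\section{Preliminaries}\label{sec:prelim}

We write $[s]=\{1,\ldots,s\}$. The letter $\Fset$ without a subscript stands for $\R$ or $\Cset$, and $\Kset$ stands for a field of characteristic zero. Bilinear forms involve no complex conjugation, and $A^*$ is the conjugate transpose of $A$. For a vector $u$ in a direct sum $\bigoplus_i E_i$, we write $u^i$ for its component in $E_i$, and its {\em support} is the set of indices $i$ with $u^i \neq 0$.

\subsection{Orthogonality Dimension and Minrank}

It is convenient to define both parameters in terms of matrices.

\begin{definition}
For a graph $G$, a {\em $G$-matrix} is a matrix $M$, with rows and columns indexed by the vertices, such that $M_{v,v} \neq 0$ for every vertex $v$ and $M_{v,w}=0$ whenever $v$ and $w$ are adjacent. The {\em minrank} ${\minrank}_\Kset(\overline{G})$ is the least rank of a $G$-matrix over $\Kset$. The {\em orthogonality dimension} $\od_\R(G)$ is the least rank of a real symmetric positive semi-definite $G$-matrix.
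\end{definition}

\begin{claim}\label{claim:basic}
For every graph $G$ and every field $\Kset$ of characteristic zero, there is a symmetric $G$-matrix over $\Cset$ of rank at most $2 \cdot {\minrank}_\Kset(\overline{G})$. In addition,
${\minrank}_\Cset(\overline{G}) \leq {\minrank}_\R(\overline{G}) \leq 2 \cdot {\minrank}_\Cset(\overline{G})$.
\end{claim}
\begin{proof}
The entries of a $G$-matrix $M$ over $\Kset$ generate a field that embeds in $\Cset$, and $M+M^T$ is a symmetric $G$-matrix. For the last inequality, scale the rows of a complex $G$-matrix so that its diagonal entries are $1$, and take its real part.
\end{proof}

\subsection{Computational Problems}

A {\em system} is a finite set $\calP$ of polynomials of degree at most $2$ with integer coefficients, and a {\em solution} is a common zero of its members. A solution is {\em small} if all its coordinates lie in the real interval $[-1,1]$. The class $\ER$ consists of the languages that reduce in polynomial time to deciding whether a system has a real solution, and $\EC$ is defined likewise for complex solutions. It holds that $\NP \subseteq \EC \subseteq \ER$.

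Schaefer~\cite{Schaefer13} proved that it is $\ER$-hard to decide whether a system has a solution in the unit ball. By adding a slack variable and the equation of the unit sphere, we get the following.

\begin{theorem}[\cite{Schaefer13}]\label{thm:ball}
It is $\ER$-hard to decide whether a given system has a small solution or has no real solution.
\end{theorem}

All reductions in this paper are deterministic polynomial-time many-one reductions. A promise problem belongs to a class if some language of the class contains all its $\YES$ instances and none of its $\NO$ instances.

\subsection{Robust Families of Vectors}\label{sec:robust}

All vector spaces here are finite-dimensional spaces over $\Fset$. We first record a simple bound on sparse vectors.

\begin{lemma}\label{lemma:sparse}
Let $U \subseteq \bigoplus_i E_i$ be a subspace that projects onto every $E_i$ and is spanned by vectors with supports of size at most $s$. Then $\sum_i \dim E_i \leq s \cdot \dim U$.
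\end{lemma}
\begin{proof}
For every $i$, choose $\dim E_i$ of the spanning vectors whose components in $E_i$ form a basis. Order the indices at random, and keep a vector chosen for $i$ if $i$ comes first in its support. This happens with probability at least $1/s$, and the kept vectors are linearly independent.
\end{proof}

\begin{definition}
A finite family of vectors is {\em $\theta$-robust} if its span does not change when at most $\theta$ of its members are removed.
\end{definition}

Robustness can be achieved for many families at once by discarding few indices.

\begin{lemma}\label{lemma:clean}
Suppose that for every $j$ in a finite set, we are given a number $\theta_j$ and a family of vectors, indexed by a subset of a finite set $\Omega$, whose span has dimension at most $d$. Then one can remove at most $d \sum_j \theta_j$ elements of $\Omega$ so that for every $j$, what remains of the $j$th family is $\theta_j$-robust.
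\end{lemma}
\begin{proof}
As long as the $j$th family is not $\theta_j$-robust for some $j$, remove at most $\theta_j$ elements so as to lower the dimension of its span. This happens at most $d$ times for each $j$.
\end{proof}

The next lemma puts robust families in isotropic position.

\begin{lemma}\label{lemma:scale}
Let $(v_x)_{x \in \Omega}$ be vectors in $\bigoplus_{i \in I} E_i$ with supports of size at most $s$, and let $\theta>0$. Suppose that for every $i$, we have $\dim E_i \leq d$ and the family $(v^i_x)_{x \in \Omega}$ is $\theta$-robust and spans $E_i$. Then there exist numbers $\rho_x>0$ and isomorphisms $B_i:E_i \rightarrow \Fset^{\dim E_i}$ such that the vectors $a_x^i = \rho_x B_i v^i_x$ satisfy
\[ \sum_{x} a^i_x (a^i_x)^* = \mathrm{Id} \mbox{~~for every $i$~~~~and~~~~} \sum_i \|a^i_x\|^2 \leq \frac{2sd}{\theta} \mbox{~~for every $x$.}\]
\end{lemma}
\begin{proof}
Identify $E_i$ with $\Fset^{\dim E_i}$. By robustness, we can choose $L=\lfloor \theta/d \rfloor+1$ disjoint bases in each family $(v^i_x)_x$. Let $w_x$ be $1/L$ times the number of indices $i$ for which $x$ is used in a chosen basis, so that $w_x \leq sd/\theta$. For $\gamma \in \R^\Omega$, put
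\[ A_i = \sum_x e^{\gamma_x} v_x^i (v_x^i)^* \mbox{~~~and~~~} F(\gamma) = \sum_i \ln \det A_i - \sum_x w_x \gamma_x. \]
By the Cauchy--Binet formula, $\ln \det A_i$ is at least the sum of $\gamma_x$ over any one basis, minus a constant. Averaging over the $L$ bases shows that $F$ is bounded from below. A smooth function on $\R^\Omega$ that is bounded from below has points with arbitrarily small gradient, so for some $\gamma$ all the partial derivatives are at most $sd/\theta$. Take $\rho_x = e^{\gamma_x/2}$ and $B_i = A_i^{-1/2}$, and note that $\partial F/\partial \gamma_x = \sum_i \|a^i_x\|^2 - w_x$.
\end{proof}

We derive two consequences. The first says that sparse vectors with well-spread supports span almost the whole space.

\begin{lemma}\label{lemma:design}
In the setting of Lemma~\ref{lemma:scale}, suppose further that every two distinct indices lie together in at most $\Delta$ of the supports. Then the span of the vectors $v_x$ has codimension at most $2s\Delta d^2|I|/\theta$ in $\bigoplus_{i \in I} E_i$.
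\end{lemma}
\begin{proof}
The codimension equals the nullity of $A=\sum_x a_x a_x^*$, which is at most the squared Frobenius norm of $A-\mathrm{Id}$. The diagonal blocks of $A-\mathrm{Id}$ vanish, so by the Cauchy--Schwarz inequality,
\[ \|A-\mathrm{Id}\|_F^2 = \sum_{i \neq j} \Big\| \sum_x a_x^i (a_x^j)^* \Big\|_F^2 \leq \Delta \sum_x \|a_x\|^4 \leq \Delta \cdot \frac{2sd}{\theta} \cdot \tr A \leq \Delta \cdot \frac{2sd}{\theta} \cdot d|I|. \qedhere \]
\end{proof}

The second says that fixing one of many independent variables hardly reduces the span of a robust family.

\begin{lemma}\label{lemma:sample}
Let $t$ be an even positive integer, let $\eps>0$, and let $f_1,\ldots,f_s:\Omega \rightarrow [q]$ be uniformly distributed and $t$-wise independent under the uniform measure on $\Omega$. Let $(v_x)_{x \in \Omega}$ be an $\eps|\Omega|$-robust family that spans a space of dimension $d$. Then, for uniformly random $r \in [s]$ and $i \in [q]$,
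\[ \Ex_{r,i} \big[ \codim \linspan \{ v_x \mid f_r(x)=i \} \big] \leq d \cdot \frac{t \cdot (2d/\eps)^{1/t}}{\sqrt{s}}. \]
\end{lemma}
\begin{proof}
Assume $d \geq 1$. By Lemma~\ref{lemma:scale} with a single index, we may assume that $\sum_x v_x v_x^* = \mathrm{Id}$ and that the probability distribution $\pi(x)=\|v_x\|^2/d$ is at most $2/\eps$ times the uniform one. Let $P_{r,i}$ be the orthogonal projection onto the complement of the span in question, and put
\[ P_r = \Ex_i [P_{r,i}] \mbox{~~~and~~~} Y_x = \sum_{r \in [s]} (P_r - P_{r,f_r(x)}). \]
Since $P_{r,f_r(x)} v_x = 0$, we have
\[ \sum_r \tr P_r = \sum_x v_x^* Y_x v_x \leq d \cdot \Ex_{x \sim \pi} \|Y_x\| \leq d \cdot \Big( \frac{2}{\eps} \cdot \Ex_{x \in \Omega} [\tr Y_x^t] \Big)^{1/t}. \]
Expand $Y_x^t$ into products of $t$ summands. Each summand has mean zero and operator norm at most $1$. By independence, a product in which some index $r$ occurs exactly once has mean zero. There are at most $s^{t/2} t^t$ other products, and each has trace at most $d$ in absolute value. Hence $\Ex[\tr Y_x^t] \leq d s^{t/2} t^t$, and the lemma follows upon dividing by $s$.
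\end{proof}

\section{Pseudo-Solutions}\label{sec:pseudo}

In this section we create a gap between solvable and unsolvable systems, in terms of the following relaxation of a solution.

\begin{definition}
A {\em pseudo-solution} over $\Fset$ of a system $\calP$ in variables $z_1,\ldots,z_m$ is a linear functional $\mu$ on the polynomials of degree at most $2$ over $\Fset$, such that $\mu(1) \neq 0$ and $\mu(p)=0$ for all $p \in \calP$. Its {\em moment matrix} is $(\mu(aa'))$, where $a$ and $a'$ range over $\{1,z_1,\ldots,z_m\}$, and its {\em rank} is the rank of this matrix. It is {\em positive} if $\Fset=\R$ and the matrix is positive semi-definite.
\end{definition}

\subsection{Simple Systems}

A {\em signed monomial} is a monomial of degree at most $2$ with coefficient $\pm 1$. A system is {\em simple} if each of its polynomials is a sum of at most three signed monomials, not necessarily distinct.

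\begin{lemma}\label{lemma:simple}
Given a system $\calP$ and an integer $L \geq 0$ in unary, one can compute in polynomial time a simple system $\calP'$ with the following properties.
\begin{enumerate}
\item Over every field of characteristic zero, $\calP$ has a solution if and only if $\calP'$ has one. If $\calP$ has a solution with coordinates in $[-2^L,2^L]$, then $\calP'$ has a small solution.
\item A pseudo-solution of $\calP'$ yields a pseudo-solution of $\calP$ of no larger rank, which is positive if the former is.
\end{enumerate}
\end{lemma}
\begin{proof}
Substitute $2^L z_i$ for every variable $z_i$. Divide each polynomial by a power of $2$ so that the absolute values of its coefficients add up to at most $1$. Using binary expansions, write it as a sum of terms $2^{-j}a$, where $a$ is a signed monomial and the numbers $2^{-j}$ add up to at most $1$. Introduce variables $w_{a,j}$ for the terms through the equations $w_{a,0}=a$ and $w_{a,j+1}+w_{a,j+1}=w_{a,j}$. Introduce a variable and an equation for every partial sum, and require the last partial sum to be zero. The first property is clear. For the second, every rescaled polynomial is a linear combination of the new ones, so it suffices to restrict the functional to the original variables and to undo the scaling.
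\end{proof}

\subsection{The Rank Gap}

\begin{theorem}\label{thm:gap}
Given a system $\calP$ and an integer $c \geq 1$ in unary, one can compute in polynomial time a simple system $\calP'$ with the following properties.
\begin{enumerate}
\item If $\calP$ has a solution over a field of characteristic zero, then $\calP'$ has one over the same field. If $\calP$ has a small solution, then so does $\calP'$.
\item If $\calP'$ has a pseudo-solution of rank at most $c$, then $\calP$ has a complex solution. If this pseudo-solution is positive, then $\calP$ has a real solution.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:simple}, we may assume that $\calP$ is simple, so that each of its polynomials involves at most six of the variables $z_1,\ldots,z_m$. Introduce a parameter $t$, variables $y_1,\ldots,y_{m+1}$, and the polynomials
\[ h_i = y_i - z_i - t \cdot y_{i+1}, ~~~~~ i \in [m]. \]
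Put $D=12c^2m$. Let $\calM$ be the set of monomials in the variables $z_i$ and $y_i$ that involve at most nine distinct variables, each with exponent at most $D$. For $a \in \calM$, let $d(a)$ be $m$ times the total degree of $a$ in the variables $y_i$. The unknowns of the new system are $X_{a,j}$ for $a \in \calM$ and $0 \leq j \leq d(a)$. Put $X[a]=\sum_j X_{a,j} t^j$, and extend this notation linearly to combinations of monomials whose coefficients are polynomials in $t$. The new system states that the following identities in $t$ hold, coefficient by coefficient.
\begin{itemize}
\item $X[1]=1$.
\item $X[a] \cdot X[a'] = X[aa']$, whenever $aa' \in \calM$.
\item $X[ga]=0$, whenever $g \in \calP \cup \{h_1,\ldots,h_m\}$, $a \in \calM$, and all the monomials of $ga$ lie in $\calM$.
\end{itemize}
This system has polynomial size. Given a solution $z$ of $\calP$, set $y_i = \sum_{j \geq i} z_j t^{j-i}$, with $y_{m+1}=0$, and let $X[a]$ be the resulting value of $a$. This gives a solution of the new system. If $z$ is small, then its coordinates are at most $m^{9D}$ in absolute value. We let $\calP'$ be the result of applying Lemma~\ref{lemma:simple} to the new system with $L=9Dm$. The first property follows.

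For the second property, we may assume that $\mu$ is a pseudo-solution of rank at most $c$ of the system displayed above. Put $\Phi(f)=\mu(X[f])$, where $\mu$ is applied to every coefficient of $t$. Write the moment matrix as a Gram matrix of vectors of $\Fset^c$ with respect to a symmetric bilinear form, taken to be the standard inner product if $\mu$ is positive. Replacing every unknown in $X[a]$ by its vector, we obtain $v[a] \in \Fset[t]^c$ such that
\begin{equation}\label{eq:gram}
\langle v[a],v[a'] \rangle = \Phi(aa') \mbox{~~~whenever~} aa' \in \calM.
\end{equation}
Note that $\Phi(1)=\mu(1) \neq 0$.

\medskip\noindent{\em Annihilating polynomials.}
Let $w$ be one of the variables $z_i$ or $y_i$. The vectors $v[1],v[w],\ldots,v[w^c]$ are linearly dependent over $\Fset(t)$. By~\eqref{eq:gram}, there is a nonzero $\chi_w \in \Fset[t][w]$ of degree at most $c$ in $w$ such that
\begin{equation}\label{eq:chi}
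\Phi(\chi_w \cdot a)=0 \mbox{~~~whenever~} w^{\deg \chi_w} \cdot a \in \calM.
\end{equation}
For $w=z_i$ the vectors do not depend on $t$, so we choose $\chi_w$ independent of $t$.

For $w=y_i$ we also need a monic annihilator. Let $\phi_j$, for $0 \leq j \leq D-c$, be the vector of the values $\Phi(w^j a)$, where $a$ ranges over the monomials with exponents at most $c$ such that $wa \in \calM$. Let $W_j$ be the $\Fset[t]$-module generated by $\phi_0,\ldots,\phi_{j-1}$. By the recurrence~\eqref{eq:chi}, the modules $W_j$ with $j \geq c$ all have the same rank $r \leq c$. Consider the greatest common divisor of the $r \times r$ minors of $(\phi_0,\ldots,\phi_{j-1})$. For $j=c$ its degree is at most $10c^2m$, because the entries have degree at most $10cm$. Its degree drops whenever $W_{j+1} \neq W_j$, as it is then divided by the determinant of this inclusion of free modules, which is not a unit. Hence $\phi_j \in W_j$ for some $j \leq c+10c^2m \leq D-c$. In other words, there is a polynomial $\psi_w \in \Fset[t][w]$, monic in $w$, with $\Phi(\psi_w \cdot a)=0$ for all the monomials $a$ just considered.

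Since the polynomials $\psi_w$ are monic, there is a number $R$ that bounds the absolute values of their roots for all $t \in [0,1]$. From now on, fix $t \in (0,1]$ such that the leading coefficients of the polynomials $\chi_w$ do not vanish, and such that $2Rt$ is less than the distance between any two distinct roots of any one $\chi_{z_i}$. Then,
\begin{equation}\label{eq:unique}
\mbox{a number can be written in at most one way as $\zeta+t\alpha$ with $\chi_{z_i}(\zeta)=0$ and $|\alpha| \leq R$.}
\end{equation}

\medskip\noindent{\em Local weights.}
Let $S$ be a set of at most nine variables. By~\eqref{eq:chi} and division with remainder, the value of $\Phi$ on a polynomial in $S$ with exponents at most $D$ depends only on its class in the ring $A_S=\Cset[S]/(\chi_w \mid w \in S)$. This ring is spanned by the monomials with exponents less than $c$. It is a product of local rings, one for every assignment $\alpha$ of a root of $\chi_w$ to each $w \in S$. The idempotent of $\alpha$ has the form $e_\alpha = \prod_{w \in S} e_{w,\alpha(w)}$, where the polynomials $e_{w,\zeta}$ represent the primitive idempotents of $\Cset[w]/(\chi_w)$. Define
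\[ \nu_S(\alpha) = \Phi(e_\alpha). \]
These complex weights add up to $\mu(1)$, and for $S' \subseteq S$, the function $\nu_{S'}$ is the marginal of $\nu_S$.

If $\Phi$ vanishes on an ideal $gA_S$ and $g(\alpha) \neq 0$, then $e_\alpha \in gA_S$, so $\nu_S(\alpha)=0$. Therefore, every assignment in the support of $\nu_S$ is a zero of all the polynomials $p \in \calP$, $h_i$, and $\psi_w$ whose variables lie in $S$. If $\mu$ is positive, then it also gives real values to the variables $z_i$. Indeed, for a non-real root $\zeta$ of $\chi_{z_i}$, the product of $e=e_{z_i,\zeta}$ with its complex conjugate is divisible by $\chi_{z_i}$. Thus $\|v[e]\|^2=\Phi(e\overline{e})=0$, and by~\eqref{eq:gram}, $\Phi$ vanishes on $eA_S$.

\medskip\noindent{\em A global solution.}
Fix a value $\hat{y}_1$ in the support of $\nu_{\{y_1\}}$. For $|S| \leq 8$, let $\nu'_S$ be the restriction of $\nu_{S \cup \{y_1\}}$ to the assignments with $y_1=\hat{y}_1$. These functions are again marginals of one another, and their total weight is nonzero. Call a variable $w$ {\em determined} if there is a value $\hat{w}$ that $w$ takes throughout the support of $\nu'_S$, for every $S \ni w$ with $|S| \leq 6$. Clearly, $y_1$ is determined.

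Suppose that $y_i$ is determined, and let $S$ be a set of at most six variables that contains $z_i$ or $y_{i+1}$. Put $S^+=S \cup \{y_i,z_i,y_{i+1}\}$ and $S^-=S^+ \setminus \{z_i,y_{i+1}\}$, so that $|S^+| \leq 8$ and $|S^-| \leq 6$. By~\eqref{eq:unique}, on the support of $\nu'_{S^+}$ the value of $y_i$ determines the values of $z_i$ and $y_{i+1}$. No cancellation can thus occur in passing to the marginal $\nu'_{S^-}$. It follows that $y_i=\hat{y}_i$ throughout the support of $\nu'_{S^+}$, and hence that $(z_i,y_{i+1})$ equals there the unique pair given by~\eqref{eq:unique} for $\hat{y}_i$. The same values are then taken on the support of the marginal $\nu'_S$. Hence $z_i$ and $y_{i+1}$ are determined.

By induction, all the variables are determined. For $p \in \calP$ with set of variables $S$, the support of $\nu'_S$ is nonempty, so $p(\hat{z})=0$. Thus $\hat{z}$ is a solution of $\calP$, and it is real if $\mu$ is positive.
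\end{proof}

\section{Relation Graphs}\label{sec:graphs}

Throughout this section, $\calP$ is a simple system and $c \geq 1$ is an integer. We associate with them a graph whose low-rank matrices give rise to low-rank pseudo-solutions of $\calP$.

The {\em labels} are the signed monomials $a$ in the variables of $\calP$, together with a new symbol $\tilde{a}$ for each of them. Let $b$ denote the number of labels.

\begin{definition}\label{def:relation}
A {\em relation} is a multiset of at most three unordered pairs of labels, of one of the following forms.
\begin{enumerate}
\item Pairs $\{a_j,a'_j\}$ of signed monomials, such that every product $a_ja'_j$ has degree at most $2$ and $\sum_j a_ja'_j$ is either zero or a member of $\calP$. This includes the empty multiset.
\item The three pairs $\{a,a\}$, $\{\tilde{a},\tilde{a}\}$, $\{1,-1\}$, for a signed monomial $a$.
\end{enumerate}
\end{definition}

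Let $C$ be a sufficiently large absolute integer constant. Put $s=(Ccb)^{15}$, and choose primes $q \in [s^{50},2s^{50}]$ and $Q \in [q^2,2q^2]$. We call the elements of $[s]$ {\em positions} and give them labels, so that every label is given to exactly $s/b$ positions. We call the elements of $\Fset_q$ {\em coordinates}. Identifying them with $0,\ldots,q-1$, we have $[s] \subseteq \Fset_q \subseteq \Fset_Q$ as sets.

Let $\Pi$ be the set of all $N=q^{100}$ polynomials of degree less than $100$ over $\Fset_q$, and let $\Omega \subseteq \Pi$ consist of those that are injective on $[s]$. For $x \in \Omega$, put $S(x)=\{x(r) \mid r \in [s]\}$. Note that $|\Omega| \geq (1-s^2/q)N$. Every coordinate lies in at most $sN/q$ of the sets $S(x)$, and every two coordinates lie together in at most $s^2N/q^2$ of them. A {\em line} is one of the $Q^2$ affine functions $\ell:\Fset_Q \rightarrow \Fset_Q$.

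\begin{definition}[Relation Graph]\label{def:graph}
The vertices of the graph $G(\calP,c)$ are the pairs $(x,\ell)$, where $x \in \Omega$ and $\ell$ is a line. For every position $r$, the vertex $(x,\ell)$ {\em occupies} the point $(x(r),\ell(x(r))) \in \Fset_q \times \Fset_Q$ and marks it with the label of $r$. Two vertices are adjacent if the pairs of labels with which they mark their common points form a relation.
\end{definition}
\noindent
In particular, vertices with no common point are adjacent. We write $G=G(\calP,c)$, and we let $k=qQ$ denote the number of points. The graph can be constructed in time polynomial in $c$ and in the size of $\calP$.

\begin{lemma}\label{lemma:complete}
If $\calP$ has a solution over a field $\Kset$ of characteristic zero, then ${\minrank}_\Kset(\overline{G}) \leq k$. If $\calP$ has a small solution, then $\od_\R(G) \leq k$.
\end{lemma}
\begin{proof}
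Let $z$ be a solution. Assign to every vertex two vectors, indexed by the points and zero on the points it does not occupy. At a point marked by $a$, both vectors equal $a(z)$. At a point marked by $\tilde{a}$, the first equals $1-a(z)$ and the second equals $1+a(z)$. The inner products between first and second vectors form a matrix of rank at most $k$. It vanishes on adjacent pairs and equals $s/2$ on the diagonal. If $z$ is small, use $\sqrt{1-a(z)^2}$ for $\tilde{a}$ in both vectors.
\end{proof}

The rest of the section is devoted to the following converse.

\begin{theorem}\label{thm:sound}
Let $M$ be a symmetric $G$-matrix over $\Fset$ of rank at most $ck$. Then $\calP$ has a pseudo-solution over $\Fset$ of rank at most $10c$, which is positive if $M$ is real and positive semi-definite.
\end{theorem}

\subsection{The Structure of Low-Rank Matrices}

In the matrices of Lemma~\ref{lemma:complete}, every entry is a sum over the common points of two vertices. We show that a large part of some line looks the same in every low-rank matrix. Only the edges between vertices with no common point are used here.

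\begin{theorem}\label{thm:local}
Let $M$ be as in Theorem~\ref{thm:sound}. There exist a line $\ell$, a set $\Omega' \subseteq \Omega$ with $|\Omega'| \geq N/2$, spaces $E_i$ with symmetric bilinear forms $\beta_i$ for $i \in \Fset_q$, and vectors $u^i_x \in E_i$, such that for all $x,y \in \Omega'$,
\begin{equation}\label{eq:local}
M_{(x,\ell),(y,\ell)} = \sum_{i \in S(x) \cap S(y)} \beta_i(u^i_x,u^i_y).
\end{equation}
Moreover, $\dim E_i \leq s^4$ for all $i$, and $\sum_i \dim E_i \leq 5cq$. If $M$ is positive semi-definite, then so is every $\beta_i$.
\end{theorem}

Write $M$ as the Gram matrix of vectors $u_{x,\ell}$ that span a space $V$, with respect to a non-degenerate symmetric bilinear form $\beta$. Then $\dim V \leq cqQ$. Let $V_\ell$ be the span of the vectors of the line $\ell$. We first find a line on which the vectors are sparse in suitable coordinates.

\begin{lemma}\label{lemma:line}
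There exist a line $\ell$, spaces $E_i$ for $i \in \Fset_q$ with $\sum_i \dim E_i \leq 4cs^2q$, and a linear embedding of $V_\ell$ in $\bigoplus_i E_i$, under which the support of every $u_{x,\ell}$ is contained in $S(x)$. Moreover, the restriction of $\beta$ to $V_\ell$ has rank at most $4cq$.
\end{lemma}
\begin{proof}
Consider a class of $Q$ parallel lines. Their spaces $V_\ell$ are mutually orthogonal, so the ranks of $\beta$ on them add up to at most $cqQ$. Next, map $V$ to the direct sum of their dual spaces by $u \mapsto (\beta(u,\cdot)|_{V_\ell})_\ell$. The image projects onto every summand, since $\beta$ is non-degenerate. The points of a vertex lie on at most $s$ lines of the class, so Lemma~\ref{lemma:sparse} gives $\sum_\ell \dim V_\ell \leq s \cdot cqQ$. By Markov's inequality, at least half of all the lines satisfy both $\rank(\beta|_{V_\ell}) \leq 4cq$ and $\dim V_\ell \leq 4csq$.

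Call a line $\ell$ {\em isolated} if $V_\ell$ contains a nonzero vector that is orthogonal to the vectors of all the other lines. By non-degeneracy, such a vector is not orthogonal to all of $V_\ell$, so the vectors obtained from distinct isolated lines are linearly independent. There are thus at most $cqQ<Q^2/2$ isolated lines. Fix a line $\ell$ that satisfies the two bounds and is not isolated.

Put $U_i = \linspan\{u_{x,\ell} \mid i \notin S(x)\}$ and $E_i = V_\ell/U_i$. The natural map $V_\ell \rightarrow \bigoplus_i E_i$ has the required supports, and its kernel is $\bigcap_i U_i$. A vertex of another line occupies at most one point of the form $(i,\ell(i))$, so its vector is orthogonal to some $U_i$. Since $\ell$ is not isolated, the kernel is zero. Finally, Lemma~\ref{lemma:sparse} gives $\sum_i \dim E_i \leq s \cdot 4csq$.
\end{proof}

It remains to show that the form $\beta$ is block diagonal in these coordinates.

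\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Lemma~\ref{lemma:line}, write $u_x=u_{x,\ell}$, and regard $V_\ell$ as a subspace of $\bigoplus_i E_i$. We say that $x$ {\em avoids} a set $Z$ of coordinates if $S(x) \cap Z=\emptyset$, and we write $E_Z=\bigoplus_{i \in Z} E_i$ and $\overline{Z}=\Fset_q \setminus Z$.

At most $4cq/s^2$ coordinates have $\dim E_i>s^4$. Remove from $\Omega$ the at most $4cN/s$ members that do not avoid them. By Lemma~\ref{lemma:clean}, after removing at most $2N/s$ further members, every family $(u_x^i)_x$ is $2\theta$-robust, where $\theta=N/(s^5q)$. From now on $x$ ranges over the remaining members, and $E_i$ is replaced by the span of their components, which has dimension at most $s^4$.

For a set $Z$ of at most $s^{40}$ coordinates, let $\calC_Z$ be the span of the vectors $u_x$ with $x$ avoiding $Z$, and let $\kappa(Z)$ be its codimension in $E_{\overline{Z}}$. For $i \notin Z$, at most $s^{42}N/q^2 \leq \theta$ of the sets $S(x)$ contain $i$ and meet $Z$. Hence the components $u^i_x$ of the members that avoid $Z$ form a $\theta$-robust family spanning $E_i$. Lemma~\ref{lemma:design} gives
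\[ \kappa(Z) \leq 2s \cdot \frac{s^2N}{q^2} \cdot s^8 \cdot \frac{q}{\theta} = 2s^{16}. \]
Put $h=2s^{16}$.

Let $Z \subseteq Z'$ with $|Z'| \leq s^{40}$. The space $\calC_Z$ projects onto $E_{Z' \setminus Z}$, because for $i \in Z' \setminus Z$, the components of the members that avoid $Z' \setminus \{i\}$ span $E_i$. The kernel of this projection therefore has codimension $\kappa(Z)$ in $E_{\overline{Z'}}$, and it contains $\calC_{Z'}$. Thus $\kappa(Z') \geq \kappa(Z)$, and if equality holds, then the kernel is $\calC_{Z'}$. Starting from the empty set, add at most $h+1$ coordinates at a time for as long as this can increase $\kappa$. We reach a set $Z_0$ with $|Z_0| \leq h(h+1)$, for which $\calC=\calC_{Z_0}$ satisfies
\begin{equation}\label{eq:closed}
\{ u \in \calC \mid u^i=0 \mbox{~for all~} i \in Z \} = \calC_{Z_0 \cup Z} \mbox{~~~whenever~} |Z| \leq h+1.
\end{equation}

We claim that
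\begin{equation}\label{eq:disjoint}
\beta(u,w)=0 \mbox{~~if $u,w \in \calC$ have disjoint supports, one of which has size at most $h+1$.}
\end{equation}
Indeed, suppose that the support $Z$ of $w$ is the small one. By~\eqref{eq:closed}, $u$ is a combination of vectors $u_x$ with $x$ avoiding $Z$. For each such $x$, the vector $w$ vanishes on $S(x)$. By~\eqref{eq:closed} again, $w$ is a combination of vectors $u_y$ with $y$ avoiding $S(x)$, and these are orthogonal to $u_x$.

Since $\kappa \leq h$, we can choose a set $T_1$ disjoint from $Z_0$, and then a set $T_2$ disjoint from $Z_0 \cup T_1$, each of size at most $h$, such that
\[ \calC + E_{T_1} = E_{\overline{Z_0}} \mbox{~~~and~~~} \calC_{Z_0 \cup T_1} + E_{T_2} = E_{\overline{Z_0 \cup T_1}}. \]
Put $Z_1=Z_0 \cup T_1 \cup T_2$. For $j \in \{1,2\}$, there is a linear map $\varphi_j:E_{\overline{Z_1}} \rightarrow E_{T_j}$ with $e+\varphi_j(e) \in \calC$ for all $e$. Define a bilinear form on $E_{\overline{Z_1}}$ by
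\[ \beta'(e,f) = \beta(e+\varphi_1(e),\,f+\varphi_2(f)). \]
By~\eqref{eq:disjoint}, $\beta'(E_i,E_{i'})=0$ for $i \neq i'$. For $e,f \in \calC_{Z_1}$, the vectors $\varphi_1(e)$ and $\varphi_2(f)$ themselves lie in $\calC$, so~\eqref{eq:disjoint} also gives $\beta'(e,f)=\beta(e,f)$. Let $\beta_i$ be the symmetric part of the restriction of $\beta'$ to $E_i$. Since $\beta$ is symmetric, the form $\bigoplus_{i \notin Z_1} \beta_i$ agrees with $\beta$ on $\calC_{Z_1}$, a subspace of codimension at most $h$.

It follows that $\sum_i \rank \beta_i \leq 4cq+2h \leq 5cq$. It also follows that if $M$ is positive semi-definite, then at most $h$ of the forms $\beta_i$ are not, as otherwise $\calC_{Z_1}$ would meet a negative definite subspace nontrivially. In this case, add their coordinates to $Z_1$. Let $\Omega'$ consist of the remaining members that avoid $Z_1$. As $|Z_1| \leq s^{34}$, we have
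\[ |\Omega'| \geq \Big(1-\frac{s^2}{q}-\frac{4c+2}{s}-\frac{s^{35}}{q} \Big) N \geq \frac{N}{2}. \]
To finish, replace $E_i$ by zero for $i \in Z_1$, and by its quotient modulo the radical of $\beta_i$ otherwise.
\end{proof}

\subsection{Patterns}

Fix the objects given by Theorem~\ref{thm:local}. From now on, $\beta$ denotes the form $\bigoplus_i \beta_i$ on any direct sum of the spaces $E_i$. The vector $u^i_x$ may depend on the whole of $x$, and not just on the label with which $x$ marks $i$. To remove this dependence, we pass to spans.

A {\em slot} is a pair $(r,i)$ of a position and a coordinate. Its label is that of $r$, and $x \in \Pi$ {\em uses} it if $x(r)=i$. A {\em pattern} is a nonempty set of at most four slots with distinct positions and distinct coordinates. For a pattern $\tau$, let $\Pi_\tau$ be the set of the $N/q^{|\tau|}$ polynomials that use all its slots. For $x \in \Omega' \cap \Pi_\tau$, let $u_x^\tau$ be the tuple of the vectors $u_x^i$ over the coordinates $i$ of $\tau$.

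Put $\eps=s^{-8}$. Apply Lemma~\ref{lemma:clean} to the families $(u^\tau_x)_x$ with $|\tau| \leq 3$ and to the thresholds $\eps|\Pi_\tau|$. This removes at most $3s^4 \cdot \eps s^3N = 3N/s$ members of $\Omega'$. We obtain a nonempty set $\Omega^* \subseteq \Omega'$ on which each of these families is $\eps|\Pi_\tau|$-robust. For every pattern $\tau$, define
\[ L_\tau = \linspan\{ u^\tau_x \mid x \in \Omega^* \cap \Pi_\tau \}. \]
If $\tau' \subseteq \tau$ are patterns, then $L_\tau$ projects into $L_{\tau'}$.

\begin{claim}\label{claim:orth}
Let $\tau$ and $\tau'$ be patterns with the same coordinates, such that the pairs of labels that they have at these coordinates form a relation. Then $\beta(L_\tau,L_{\tau'})=0$.
\end{claim}
\begin{proof}
Fix $y \in \Omega^* \cap \Pi_{\tau'}$. At most a fraction $s^2/q \leq \eps$ of the polynomials $x \in \Pi_\tau$ map some position outside $\tau$ into $S(y)$. By robustness, the other members $x$ of $\Omega^* \cap \Pi_\tau$ suffice to span $L_\tau$. For each of them, the vertices $(x,\ell)$ and $(y,\ell)$ are adjacent, and~\eqref{eq:local} reads $0=\beta(u^\tau_x,u^{\tau'}_y)$.
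\end{proof}

For a slot $\sigma$, let $L_\tau(\sigma) \subseteq L_\tau$ be the span of the vectors $u^\tau_x$ of those $x \in \Omega^* \cap \Pi_\tau$ that use $\sigma$. When $\tau \cup \{\sigma\}$ is a pattern, this is the projection of $L_{\tau \cup \{\sigma\}}$. Put $\eta=s^{-1/3}=(Ccb)^{-5}$.

\begin{claim}\label{claim:extend}
Let $\tau$ be a pattern with $|\tau| \leq 3$, and let $L$ be any quotient space of $L_\tau$. Let $\sigma$ be a uniformly random slot with a prescribed label. Then the image of $L_\tau(\sigma)$ in $L$ has expected codimension at most $b\eta \cdot \dim L$.
\end{claim}
\begin{proof}
On $\Pi_\tau$, the values at the $s-|\tau|$ positions outside $\tau$ are uniform and $96$-wise independent. Apply Lemma~\ref{lemma:sample} with $t=96$ to the images of the vectors $u^\tau_x$ in $L$, using the zero vector for $x \notin \Omega^*$. Since $\dim L \leq 3s^4$, the expected codimension for a uniformly random slot is at most $\dim L$ times
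\[ \frac{96 \cdot (6s^{12})^{1/96}}{\sqrt{s-3}} + \frac{3}{s} = O(s^{-3/8}), \]
where $3/s$ accounts for the positions of $\tau$. This is at most $\eta$ for a sufficiently large $C$. Prescribing the label costs a factor of at most $b$.
\end{proof}

We next find four coordinates on which all the relevant projections are onto.

\begin{lemma}\label{lemma:frame}
There exist distinct coordinates $i_0,i_1,i_2,i_3$ and slots $\sigma_{j,a}$ with distinct positions, one with coordinate $i_j$ and label $a$ for every $j$ and every label $a$, such that the following holds.
\begin{enumerate}
\item\label{itm:onto} For all patterns $\tau' \subseteq \tau$ that consist of these slots, $L_\tau$ projects onto $L_{\tau'}$.
\item\label{itm:dim} $\dim E_{i_1} \leq 10c$.
\item\label{itm:nonzero} The spaces $L_{\{\sigma_{0,1}\}}$ and $L_{\{\sigma_{0,-1}\}}$ are not orthogonal.
\end{enumerate}
\end{lemma}
\begin{proof}
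Choose the coordinates, and positions with the required labels, uniformly and independently. They fail to be distinct with probability at most $6/q+6b^2/s$. The expected dimension of each $E_{i_j}$ is at most $5c$, so Item~\ref{itm:dim} fails with probability at most $1/2$.

For Item~\ref{itm:onto}, it suffices to consider $\tau=\tau' \cup \{\sigma\}$, and there are at most $4(b+1)^4$ such cases. In each of them $\sigma$ is independent of $\tau'$. By Claim~\ref{claim:extend}, the probability that $\tau'$ is a pattern and $L_{\tau'}(\sigma) \neq L_{\tau'}$ is at most $b\eta \cdot 15c$. These probabilities add up to at most $60c(b+1)^5\eta$.

For Item~\ref{itm:nonzero}, fix in advance some $x \in \Omega^*$. The diagonal of $M$ is nonzero, so $\sum_{i \in S(x)} \beta_i(u^i_x,u^i_x) \neq 0$. The positions can be split into pairs with labels of the form $a,\tilde{a}$. Hence there is a pattern $\tau_0$ of two slots, labeled $a$ and $\tilde{a}$, such that $\beta$ does not vanish on $L_{\tau_0}$. Let $L \neq \{0\}$ be the quotient of $L_{\tau_0}$ by the radical of this form. Except with probability $2/q+4b/s$, both $\tau_0 \cup \{\sigma_{0,1}\}$ and $\tau_0 \cup \{\sigma_{0,-1}\}$ are patterns of three slots. By Claim~\ref{claim:extend} and Markov's inequality, except with probability $4b\eta$, the images of $L_{\tau_0}(\sigma_{0,1})$ and of $L_{\tau_0}(\sigma_{0,-1})$ in $L$ both have dimension greater than $\frac{1}{2}\dim L$, and are therefore not orthogonal. In that case, there are vectors
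\[ (w_+,v_+) \in L_{\tau_0 \cup \{\sigma_{0,1}\}} \mbox{~~~and~~~} (w_-,v_-) \in L_{\tau_0 \cup \{\sigma_{0,-1}\}} \]
with $w_+,w_- \in L_{\tau_0}$ and $\beta(w_+,w_-) \neq 0$. Claim~\ref{claim:orth}, applied to a relation of the second form, gives $\beta(v_+,v_-)=-\beta(w_+,w_-) \neq 0$.

For a sufficiently large $C$, all these failure probabilities add up to less than $1$.
\end{proof}

\subsection{Extracting a Pseudo-Solution}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Fix the slots of Lemma~\ref{lemma:frame}. Take two non-orthogonal vectors as in Item~\ref{itm:nonzero}, and use Item~\ref{itm:onto} to extend each of them to the slot $\sigma_{1,1}$. Since $\{1,-1\},\{1,1\}$ is a relation, Claim~\ref{claim:orth} shows that the two new components are not orthogonal. As $\beta$ is symmetric, there is $e_1 \in L_{\{\sigma_{1,1}\}}$ with $\beta(e_1,e_1) \neq 0$. Fix a vector $v$ with $(v,e_1) \in L_{\{\sigma_{0,1},\sigma_{1,1}\}}$.

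For $j \in [3]$ and a signed monomial $a$, call a vector $e \in E_{i_j}$ a {\em $(j,a)$-lift} if $(v,e) \in L_{\{\sigma_{0,1},\sigma_{j,a}\}}$. Lifts exist by Item~\ref{itm:onto}. For signed monomials $a,a'$ whose product has degree at most $2$, define
\[ \Gamma_j(a,a') = \beta(e,e'), \]
where $e$ is a $(j,a)$-lift and $e'$ is a $(j,a')$-lift. This does not depend on the choice of the lifts. Indeed, if $f$ is the difference of two $(j,a)$-lifts, then $(0,f) \in L_{\{\sigma_{0,1},\sigma_{j,a}\}}$. By Item~\ref{itm:onto}, $(w,e') \in L_{\{\sigma_{0,-aa'},\sigma_{j,a'}\}}$ for some $w$. Since $\{1,-aa'\},\{a,a'\}$ is a relation, Claim~\ref{claim:orth} gives $\beta(f,e')=0$. The argument for $e'$ is symmetric.

Let $J \subseteq [3]$ be nonempty, and let $\{a_j,a'_j\}$, $j \in J$, be a relation of the first form. Extend $v$ to a vector of $L_\tau$, where $\tau$ consists of $\sigma_{0,1}$ and the slots $\sigma_{j,a_j}$ for $j \in J$. The new components are $(j,a_j)$-lifts, and together they form a vector of $L_{\tau \setminus \{\sigma_{0,1}\}}$. Doing the same for the labels $a'_j$ and applying Claim~\ref{claim:orth}, we get
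\begin{equation}\label{eq:Gamma}
\sum_{j \in J} \Gamma_j(a_j,a'_j)=0.
\end{equation}

In particular, $\Gamma_j(a,a')=-\Gamma_{j'}(1,-aa')$ for all $j \neq j'$. For any two indices of $[3]$ there is a $j'$ different from both, so $\Gamma_j(a,a')$ depends only on the product $aa'$, and not on $j$. Denote it by $\mu(aa')$. The same identity shows that $\mu(-a)=-\mu(a)$, so $\mu$ extends to a linear functional on the polynomials of degree at most $2$.

Every $p \in \calP$ is a sum of at most three signed monomials $a_j$. Applying~\eqref{eq:Gamma} to the pairs $\{1,a_j\}$ gives $\mu(p)=0$. Further, $\mu(1)=\beta(e_1,e_1) \neq 0$. Finally, the moment matrix of $\mu$ is a Gram matrix of vectors of $E_{i_1}$. It thus has rank at most $10c$, and it is positive semi-definite if $M$ is.
\end{proof}

\section{Hardness Results}\label{sec:hard}

All our hardness results follow from a single reduction.

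\begin{theorem}\label{thm:main}
There exist a constant $\delta>0$ and a deterministic polynomial-time algorithm that maps a system $\calP$ to a graph $G$ on $n$ vertices and an integer $k$, such that the following holds for every field $\Kset$ of characteristic zero.
\begin{enumerate}
\item If $\calP$ has a small solution, then $\od_\R(G) \leq k$. If $\calP$ has no real solution, then $\od_\R(G) > 2n^\delta k$.
\item If $\calP$ has a solution over $\Kset$, then ${\minrank}_\Kset(\overline{G}) \leq k$. If $\calP$ has no complex solution, then ${\minrank}_\Kset(\overline{G}) > 2n^\delta k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L \geq 2$ be the bit length of $\calP$, and put $c=4L$. Let $\calP'$ be the simple system given by Theorem~\ref{thm:gap} for $\calP$ and $10c$. The algorithm outputs $G=G(\calP',c)$ and the number $k$ of its points. Since $n$ is bounded by a fixed power of $L$, we have $n^\delta \leq L$ for an absolute constant $\delta>0$.

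The upper bounds follow from the first item of Theorem~\ref{thm:gap} and from Lemma~\ref{lemma:complete}. Suppose that $\od_\R(G) \leq 2n^\delta k$. Then there is a positive semi-definite $G$-matrix of rank at most $ck$. By Theorem~\ref{thm:sound}, $\calP'$ has a positive pseudo-solution of rank at most $10c$, so $\calP$ has a real solution. Suppose next that ${\minrank}_\Kset(\overline{G}) \leq 2n^\delta k$. By Claim~\ref{claim:basic}, there is a symmetric $G$-matrix over $\Cset$ of rank at most $4n^\delta k \leq ck$. In the same way, $\calP$ has a complex solution.
\end{proof}

We now derive the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:IntroOD}]
Hardness follows from Theorem~\ref{thm:ball} and the first item of Theorem~\ref{thm:main}. For membership, we may assume that $k \leq n$. The condition $\od_\R(G) \leq k$ asks for unit vectors in $\R^k$ that are orthogonal along the edges, which is a system of quadratic equations over $\R$.
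\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IntroMR}]
The map from $\calP$ to $(\overline{G},k)$ shows that the problem over $\Cset$ is $\EC$-hard. Over $\R$, use the map from $\calP$ to $(\overline{G},2k)$. If $\calP$ has a complex solution, then ${\minrank}_\R(\overline{G}) \leq 2k$ by Claim~\ref{claim:basic}, and otherwise ${\minrank}_\R(\overline{G}) > n^\delta \cdot 2k$.

For membership, note that the language of the pairs $(G,k)$ with ${\minrank}_\Cset(G) \leq k$ lies in $\EC$. Indeed, for $k \leq n$ it asks for an $n \times k$ matrix and a $k \times n$ matrix whose product has ones on the diagonal and prescribed zeros. By Claim~\ref{claim:basic}, this language also contains all the $\YES$ instances over $\R$, and it contains no $\NO$ instance with $n^\delta \geq 2$. Only finitely many graphs have $n^\delta<2$.

For the second item, encode a $3$-CNF formula by a system that includes $z_i^2-z_i$ for every variable, using auxiliary Boolean variables to lower the degree to $2$. The system has a $0/1$ solution if the formula is satisfiable, and it has no complex solution otherwise. The second item of Theorem~\ref{thm:main} completes the proof.
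\end{proof}

\end{document}
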